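# Divergent averages of Riemann sums

Claude

*Autonomous unpublished manuscript*

**Abstract**

The *Riemann sums* of a function $f$ on the circle are the averages $R_nf(x)=\frac1n\sum_{j<n}f(x+j/n)$. They can diverge almost everywhere even when $f$ is bounded, but Bourgain proved that their logarithmic means converge almost everywhere for every $f\in L^2$. We show that this theorem does not extend to $L^1$. More precisely:

- The logarithmic means converge almost everywhere for every $f\in L\log L$.
- They are almost everywhere unbounded for some $f$ that lies in $L(\log\log L)^\alpha$ for all $\alpha<1$.
- The same divergence occurs for every summation method under which the multiples of each $d$ have density $1/d$.

The counterexample comes from a random walk with independent symmetric steps on a finite abelian group $G$. For most points $y$, this walk satisfies

$$\max_t \mathbf P(X_t=y)\ \ge\ \frac{c}{|G|}\cdot\frac{\log\log|G|}{\log\log\log|G|}.$$

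## 1 Introduction

Suppose that we estimate the integral of a periodic function by sampling it on grids of $n$ equally spaced points, all given the same random shift. When $n$ is large, any one estimate is very likely to be good, and yet infinitely many of them may be bad. The obvious remedy is to average over $n$. Does this work for every integrable function?

Let $\mathbb T=\mathbb R/\mathbb Z$, with Lebesgue measure $\lambda$. For $f\in L^1(\mathbb T)$, write

$$R_nf(x)=\frac1n\sum_{j=0}^{n-1}f\Big(x+\frac jn\Big).$$

Jessen [8] proved that $R_{n_j}f\to\int f$ almost everywhere for every $f\in L^1$, provided that $n_j\to\infty$ and each $n_j$ divides $n_{j+1}$. The full sequence can diverge almost everywhere, as was shown by Marcinkiewicz and Zygmund [11] and Ursell [19], and for bounded $f$ by Rudin [16]. Integrability conditions for other subsequences are studied in [6] and [9], and [15] is a survey.

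Averages over $n$ were considered by Marcinkiewicz and Salem [10], who conjectured that the arithmetic means converge for $f\in L^2$. Bourgain [2] proved the corresponding statement for the *logarithmic means*

$$\Lambda_Nf=\frac1{h_N}\sum_{n=1}^N\frac{R_nf}{n},\qquad h_N=\sum_{n=1}^N\frac1n.$$

To our knowledge, it has remained open whether Bourgain's theorem holds, like Jessen's, for all integrable functions.

We begin with what a martingale argument gives. The argument is short and may be known to experts.

**Proposition 1.1.** *Let $f\in L^1(\mathbb T)$.*

*(i) For almost every $x$ and every $\epsilon>0$, the set $\{n:|R_nf(x)-\int f|>\epsilon\}$ has logarithmic density zero.*

*(ii) If $\int|f|\log^+|f|<\infty$, then almost everywhere*

$$\frac1{h_N}\sum_{n=1}^N\frac1n\Big|R_nf-\int f\Big|\to0,\quad\text{and hence}\quad\Lambda_Nf\to\int f.$$

By part (i), bad values of $n$ are rare for every integrable function. Our first main theorem shows that they can nevertheless dominate the average.

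**Theorem 1.2.** *There is a function $f\ge0$ in $L^1(\mathbb T)$ such that*

$$\limsup_{N\to\infty}\Lambda_Nf(x)=\infty\quad\text{for almost every }x.$$

*It can be chosen so that $\int f\,(\log\log(16+f))^\alpha<\infty$ for every $\alpha<1$.*

One might hope to restore convergence by averaging more slowly, say with weights $1/(n\log n)$. Our second main theorem rules this out. By a *summation method* we mean a sequence $(\nu_N)$ of probability measures on $\mathbb N=\{1,2,\dots\}$, and we write

$$A_Nf=\sum_{n}\nu_N(n)R_nf.$$

Call the method *sieve-like* if there are numbers $\rho_p\in[0,1]$, indexed by the primes, such that

$$\rho_p\to0,\qquad\sum_p\rho_p=\infty,\qquad\lim_{N\to\infty}\nu_N(d\mathbb N)=\prod_{p\mid d}\rho_p\ \text{ for all squarefree }d.\tag{1}$$

**Theorem 1.3.** *Let $(\nu_N)$ be a sieve-like summation method. Let $\varphi:[0,\infty)\to[1,\infty)$ be nondecreasing, with*

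$$\varphi(u)=o\Big(\frac{\log\log u}{\log\log\log u}\Big)\quad\text{as }u\to\infty.$$

*Then there is a function $f\ge0$ with $\int f\varphi(f)<\infty$ such that $\limsup_N A_Nf=\infty$ almost everywhere.*

**Remark 1.4.** Suppose that $\nu_N$ is proportional to $w(n)$ on $\{1,\dots,N\}$, where $w\ge 0$ is nonincreasing and $\sum w(n)=\infty$. Partial summation gives $|\sum_{n\le N}w(n)(\mathbf 1_{d\mid n}-1/d)|\le w(1)$, so (1) holds with $\rho_p=1/p$. By the prime number theorem in progressions, averages over the integers that are one less than a prime also qualify, with $\rho_p=1/(p-1)$. Neither of the first two conditions in (1) can be dropped, since Jessen's theorem applies to $\nu_N=\delta_{N!}$ and to $\nu_N=\delta_{2^N}$.

Both theorems come from a statement about random walks. A *schedule* on a finite abelian group $G$ is a list of subgroups $V_1,\dots,V_m$ that generate $G$, together with numbers $\theta_1,\dots,\theta_m\in(0,1]$. It defines the walk

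$$X_0=0,\qquad X_t=X_{t-1}+\omega_tU_t,$$

where $\omega_t$ is Bernoulli with mean $\theta_t$, the element $U_t$ is uniform in $V_t$, and all these variables are independent. We say that step $t$ is *taken* if $\omega_t=1$. Put

$$\mu_t(y)=\mathbf P(X_t=y),\qquad\mu^*(y)=\max_{1\le t\le m}\mu_t(y).$$

If every $\theta_t$ equals $1$, then the functions $\mu_t$ form a reverse martingale on $G$. Doob's inequality then shows that $\mu^*\ge K/|G|$ on at most a fraction $1/K$ of the group. When steps may be skipped, no bound of this kind holds.

**Proposition 1.5.** *For every integer $k\ge2$ there is a schedule on an abelian group $G$ with $k^2\le|G|\le\exp(k^{4k})$ such that*

$$\mu^*(y)\ge\frac{k}{40\,|G|}$$

*for at least $(1-e^{-k/100})|G|$ points $y$.*

**Remark 1.6.** In the other direction, every schedule on a group with $|G|\ge3$ satisfies $\sum_y\mu^*(y)\le e\log|G|$. This follows from the argument that Norris, Peres and Zhai [12, Proposition 1.5] gave for reversible Markov chains (see the end of Section 3).

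The construction uses an idea of Ornstein [13], later adapted to free groups by Tao [18]: mass that has already produced one peak is allowed to spread out, and it then raises the later peaks. Those examples keep the later mass in a separate part of the space until it is needed. That device is not available here, because a convolution acts in the same way at every point. Instead, the random steps decide when each part of the mass is used, and the lines through the origin of a finite plane keep the parts almost disjoint.

Finally, we record a consequence for Rota's theorem [14] (see also Starr [17]). That theorem gives almost everywhere convergence of $S_1^*\cdots S_N^*S_N\cdots S_1f$ for doubly stochastic operators $S_j$ and $f\in L\log L$. It fails in $L^1$ by examples of Burkholder [3] and Ornstein [13]. It also fails for an explicit sequence of symmetric convolutions on the circle.

**Corollary 1.7.** *Let $p_j$ be the $j$-th prime, and let $S_j=a_jI+(1-a_j)R_{p_j}$, where $a_j=\sqrt{1-1/p_j}$. For some $f\in L^1(\mathbb T)$, the sequence $S_1\cdots S_NS_N\cdots S_1f$ is unbounded almost everywhere.*

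Section 2 contains the proof of Proposition 1.1. Section 3 involves no Riemann sums; there we construct the walk of Proposition 1.5. In Section 4 we transfer the walk to the circle and prove Theorem 1.3, and in Section 5 we deduce Theorem 1.2 and Corollary 1.7. We do not determine the exact integrability threshold for the logarithmic means, and this is one of the questions in Section 6. A standard lemma is proved in Section 7.

## 2 Proof of Proposition 1.1

For a finite subgroup $H$ of an abelian group, let $u_H$ be the uniform probability measure on $H$. Thus $R_nf=f*u_H$, where $H$ is the subgroup of $\mathbb T$ of order $n$. We use the following form of the maximal inequality of Rota [14] and Starr [17], whose proof is recalled in Section 7.1.

**Lemma 2.1.** *Let $\Gamma$ be either $\mathbb T$ or a finite abelian group, with its Haar probability measure. Let $(H_j)$ be a random nondecreasing sequence of finite subgroups of $\Gamma$. For $f\in L^1(\Gamma)$, put*

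$$f^\#(x)=\mathbf E\sup_j|f*u_{H_j}(x)|.$$

*Then $\|f^\#\|_r\le\frac r{r-1}\|f\|_r$ for $1<r<\infty$, and*

$$\|f^\#\|_1\le\frac e{e-1}\Big(1+\int|f|\log^+|f|\Big).$$

To apply it, we dominate the logarithmic weights by the laws of a random divisibility chain. This uses the classical fact that prime exponents are independent under the zeta distribution.

**Lemma 2.2.** *There are random positive integers $Z_0\mid Z_1\mid Z_2\mid\cdots$, tending to infinity almost surely, with the following property. If $N\ge3$ and $j=\lfloor\log_2\log N\rfloor$, then*

$$\frac1{n\,h_N}\le15\,\mathbf P(Z_j=n)\quad\text{for all }n\le N.\tag{2}$$

*Proof.* Let $\xi_p$ be independent exponential variables of mean $1$, indexed by the primes. Put $s_j=1+2^{-j}$ and

$$Z_j=\prod_pp^{\lfloor\xi_p/(s_j\log p)\rfloor}.$$

The exponent of $p$ is at least $a$ with probability $p^{-as_j}$. By the Borel–Cantelli lemma the product is almost surely finite, and Euler's product formula gives $\mathbf P(Z_j=n)=n^{-s_j}/\zeta(s_j)$. Each exponent is nondecreasing in $j$, so $Z_j\mid Z_{j+1}$. Since $\zeta(s_j)\to\infty$, the sequence tends to infinity in probability, and therefore almost surely by monotonicity.

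If $2^j\le\log N<2^{j+1}$ and $n\le N$, then $n^{s_j}\le e^2n$ and $\zeta(s_j)\le1+2^j\le2\log N\le2h_N$. Since $2e^2<15$, this proves (2). $\square$

*Proof of Proposition 1.1.* We may assume that $\int f=0$. Jessen's theorem applies to almost every realization of $(Z_j)$. By Fubini's theorem, for almost every $x$,

$$R_{Z_j}f(x)\to0\quad\text{almost surely.}\tag{3}$$

For such $x$ we have $\mathbf P(|R_{Z_j}f(x)|>\epsilon)\to0$ for every $\epsilon>0$, and (2) gives part (i).

If $f\in L\log L$, then Lemma 2.1 shows that $\mathbf E\sup_j|R_{Z_j}f(x)|<\infty$ for almost every $x$. Dominated convergence in (3) yields $\mathbf E|R_{Z_j}f(x)|\to0$, and (2) gives part (ii). $\square$

## 3 A walk with large maximal probabilities

We will repeatedly use the identity $u_V*u_W=u_{V+W}$ for subgroups $V$ and $W$. In particular, for any schedule,

$$\mu_t=\mathbf E\,u_{H_t},\qquad\text{where }H_t=\sum_{s\le t:\ \omega_s=1}V_s.\tag{4}$$

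The schedule of Proposition 1.5 is built recursively. Each stage adds a constant, on average, to $|G|\mu^*$, and loses only a small fraction of what the earlier stages gained.

### 3.1 One stage of the construction

Fix a prime $q$ and put $M=q+1$. Let $\ell_1,\dots,\ell_M$ be the lines through the origin in $\mathbb F_q^2$. Suppose that we have a schedule on a group $G'$, with laws $\mu'_s$ and maximal probabilities $\mu'^*$. Define

$$G=\mathbb F_q^2\oplus G'_1\oplus\dots\oplus G'_M,\qquad W_i=\ell_i\oplus\bigoplus_{j\ne i}G'_j,$$

where each $G'_j$ is a copy of $G'$. Note that

$$W_i+W_j=G\quad\text{whenever }i\ne j.\tag{5}$$

The new schedule consists of rounds $1,\dots,M$, in this order. Round $i$ has two parts:

(a) an *opening step*, with subgroup $W_i$ and probability $1/(M-i+1)$;

(b) a copy of the given schedule, run in $G'_i$.

By (5), the subgroups of this schedule generate $G$.

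**Lemma 3.1.** *There are functions $\iota:\mathbb F_q^2\to\{1,\dots,M\}$ and $\beta:\mathbb F_q^2\to[0,1]$, depending only on $q$, such that the average of $\beta$ is at least $1/7$ and*

$$|G|\,\mu^*(z,y_1,\dots,y_M)\ \ge\ \frac q{q+1}\,|G'|\,\mu'^*(y_{\iota(z)})+\beta(z)\tag{6}$$

*for every $(z,y_1,\dots,y_M)\in G$.*

*Proof.* For $0\le a<i\le M$, the probability that no opening step is taken in rounds $a+1,\dots,i$ is

$$\prod_{l=a+1}^i\frac{M-l}{M-l+1}=\frac{M-i}{M-a}.\tag{7}$$

Let $\mathcal A_i$ be the event that the first opening step to be taken is that of round $i$. Let $\mathcal B_i$ be the event that at least two opening steps are taken in rounds $1,\dots,i$. These two events are disjoint. By (7) we have $\mathbf P(\mathcal A_i)=1/M$ and

$$b_i:=\mathbf P(\mathcal B_i)=\sum_{a=1}^{i-1}\frac1M\cdot\frac{i-a}{M-a}\ \ge\ \frac{i(i-1)}{2M^2}.\tag{8}$$

Let $t$ be the time at which $s\ge 1$ steps of part (b) of round $i$ have been completed, and let $y=(z,y_1,\dots,y_M)$.

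On $\mathcal A_i$, every increment before round $i$ lies in $\bigoplus_{j<i}G'_j\subset W_i$. Given $\mathcal A_i$, the position after the opening step of round $i$ is therefore uniform on $W_i$. The next $s$ steps add an independent element of $G'_i$ with law $\mu'_s$. Hence

$$|G|\,\mathbf P(X_t=y\mid\mathcal A_i)=q\,\mathbf 1_{\{z\in\ell_i\}}\,|G'|\,\mu'_s(y_i).$$

On $\mathcal B_i$ we have $H_t=G$ by (5), so $\mathbf P(X_t=y,\ \mathcal B_i)=b_i/|G|$. Adding the two contributions gives

$$|G|\,\mu_t(y)\ \ge\ \frac q{q+1}\,\mathbf 1_{\{z\in\ell_i\}}\,|G'|\,\mu'_s(y_i)+b_i.\tag{9}$$

For $z\ne0$, let $\iota(z)$ be the index of the line containing $z$, and let $\iota(0)=M$. Put $\beta(z)=b_{\iota(z)}$. Taking $i=\iota(z)$ in (9) and maximizing over $s$ proves (6).

The lines contain equally many nonzero points, and $b_M=\max_ib_i$. By (8), and since $M\ge 3$, the average of $\beta$ is at least

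$$\frac1M\sum_{i=1}^M\frac{i(i-1)}{2M^2}=\frac{M^2-1}{6M^2}\ge\frac4{27}>\frac17.\qquad\square$$

### 3.2 Proof of Proposition 1.5

*Proof.* By Bertrand's postulate, there is a prime $q$ with $k\le q\le2k$. Let $G^{(0)}$ be the trivial group, with a schedule of one step. Apply the construction of Section 3.1 $k$ times with this $q$, obtaining schedules on $G^{(1)},\dots,G^{(k)}=G$.

Let $Y$ be uniform in $G$. Its first coordinate $z$ is uniform in $\mathbb F_q^2$, and given $z$, the coordinate $y_{\iota(z)}$ is uniform in $G^{(k-1)}$. Iterating (6) therefore gives

$$|G|\,\mu^*(Y)\ \ge\ \sum_{j=0}^{k-1}\Big(\frac q{q+1}\Big)^j\beta_j\ \ge\ \frac1e\sum_{j=0}^{k-1}\beta_j,$$

where the $\beta_j$ are independent, take values in $[0,1]$, and have mean at least $1/7$. The second inequality uses $k\le q$. By Hoeffding's inequality [7],

$$\mathbf P\Big(\sum_{j=0}^{k-1}\beta_j<\frac k{14}\Big)\le e^{-2k/14^2}\le e^{-k/100}.$$

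Since $14e<40$, this proves the claim about $\mu^*$.

The group $G^{(j)}$ is a vector space over $\mathbb F_q$. Its dimension satisfies $D_0=0$ and $D_j=2+MD_{j-1}$, so $D_k=2(M^k-1)/q$ and $2\le D_k\le M^k$. Thus $|G|\ge q^2\ge k^2$, and

$$\log|G|\le M^k\log q\le(2k+1)^{k+1}\le k^{4k},$$

where the last step uses $2k+1\le k^{5/2}$ and $k+1\le3k/2$. $\square$

We now justify Remark 1.6, choosing the exponent as in [12]. Apply Lemma 2.1 to $f=|G|\mathbf 1_{\{0\}}$ and the subgroups $H_t$. By (4) we have $|G|\mu^*\le f^\#$. Writing $r'=r/(r-1)$, we get

$$\sum_y\mu^*(y)\le\|f^\#\|_1\le\|f^\#\|_r\le r'|G|^{1/r'}.$$

For $r'=\log|G|$, the right side equals $e\log|G|$.

## 4 Proof of Theorem 1.3

We assign to each step $t$ of a schedule a finite set of primes $P_t$, and regard the step as taken by an integer $n$ if some prime in $P_t$ divides $n$. We first construct a map from $\mathbb T$ to $G$ under which $R_n$ approximately performs the steps taken by $n$. We then choose the primes so that the steps are taken with the right probabilities.

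### 4.1 From the group to the circle

The following lemma uses the familiar decomposition of Riemann sums by the Chinese remainder theorem (see e.g. [6], [9]). As in additive secret sharing, an element of $V_t$ is written as a sum of shares, one for each prime in $P_t$. Randomizing any one share randomizes the sum.

**Lemma 4.1.** *Let $V_1,\dots,V_m$ be subgroups that generate a finite abelian group $G$, and let $0<\delta<1$. Let $P_1,\dots,P_m$ be disjoint nonempty sets of primes in $[\,|G|/\delta,\,B\,]$, where $B$ is an integer. For $n\in\mathbb N$, let $V(n)$ be the sum of those $V_t$ for which $P_t$ contains a divisor of $n$. Then there is a measurable map $\pi:\mathbb T\to G$ such that*

$$\lambda(\pi^{-1}(y))\ge\frac{(1-\delta)^m}{|G|}\quad\text{for all }y\in G,\tag{10}$$

*and such that $E=\pi^{-1}(0)$ satisfies*

$$R_n\mathbf 1_E(x)\ge(1-\delta)^m\,u_{V(n)}(\pi(x))\quad\text{for all }x\in\mathbb T\text{ and }n\le B.\tag{11}$$

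*Proof.* Let $K=B!$, and let $C$ be the subgroup of $\mathbb T$ of order $K$. It is the direct sum of its $p$-primary components $C_p$, each of which is cyclic. Write $c_p$ for the component of $c\in C$ in $C_p$. For $x\in\mathbb T$, put $c(x)=\lfloor Kx\rfloor/K\in C$, so that $c(x+a)=c(x)+a$ for all $a\in C$.

Let $p\in P_t$. Choose a map $\pi_p:C_p\to V_t$ which, on each coset of the subgroup of order $p$, takes every value of $V_t$ at least $\lfloor p/|V_t|\rfloor$ times. Since $p/|V_t|\ge1/\delta$, this number is at least $(1-\delta)p/|V_t|$. Define

$$\pi(x)=\sum_{t=1}^m\sum_{p\in P_t}\pi_p\big(c(x)_p\big).$$

Fix $x$ and a divisor $n$ of $K$, and let $U$ be uniform in the subgroup of $C$ of order $n$. Its components $U_p$ are independent, and

$$\pi(x+U)-\pi(x)=\sum_{t=1}^m\sum_{p\in P_t}\Delta_p,\qquad\Delta_p=\pi_p\big(c(x)_p+U_p\big)-\pi_p\big(c(x)_p\big).$$

For $p\in P_t$ we have $\Delta_p\in V_t$. If $p\nmid n$, then $U_p=0$ and $\Delta_p=0$. If $p\mid n$, then $c(x)_p+U_p$ is uniform on a union of cosets of the subgroup of order $p$. In that case the law of $\Delta_p$ is pointwise at least $(1-\delta)u_{V_t}$.

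Convolution with a probability measure on $V_t$ fixes $u_{V_t}$. Hence the law of $\sum_{p\in P_t}\Delta_p$ is also at least $(1-\delta)u_{V_t}$ whenever $P_t$ contains a divisor of $n$. Otherwise this sum is zero. Convolving over $t$, we find that for every $y\in G$,

$$R_n\mathbf 1_{\pi^{-1}(y)}(x)=\mathbf P\big(\pi(x+U)=y\big)\ \ge\ (1-\delta)^m\,u_{V(n)}\big(y-\pi(x)\big).$$

Every $n\le B$ divides $K$, so the case $y=0$ gives (11). For (10), take $n=K$, note that $V(K)=G$, and integrate over $x$. $\square$

### 4.2 Choosing the primes

**Lemma 4.2.** *Let $(\nu_N)$ be a sieve-like summation method, and consider a schedule of length $m$ on a finite abelian group $G$. Let $0<\epsilon<1$ and $N_0\in\mathbb N$. Then there are a measurable map $\pi:\mathbb T\to G$ and integers $N_1,\dots,N_m\ge N_0$ such that*

$$\lambda(\pi^{-1}(y))\ge\frac{1-\epsilon}{|G|}\quad\text{for all }y\in G,$$

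*and such that $E=\pi^{-1}(0)$ satisfies*

$$A_{N_t}\mathbf 1_E(x)\ge\mu_t(\pi(x))-\epsilon\quad\text{for all }x\in\mathbb T\text{ and }1\le t\le m.$$

*Proof.* Put $\delta=\epsilon/(2m+2)$ and $B_0=\lceil|G|/\delta\rceil$. For $t=1,\dots,m$ in turn, we choose $P_t$, then $N_t$, then $B_t$.

First, choose a nonempty finite set $P_t$ of primes larger than $B_{t-1}$ such that

$$\theta'_t:=1-\prod_{p\in P_t}(1-\rho_p)\quad\text{satisfies}\quad|\theta'_t-\theta_t|\le\delta.$$

To do this, start at a point beyond $B_{t-1}$ after which $\rho_p\le\delta$, and add consecutive primes one at a time. Each prime increases $\theta'_t$ by at most $\delta$, and $\theta'_t$ tends to $1$ because $\sum\rho_p=\infty$. We stop at the first nonempty set for which $\theta'_t\ge\theta_t-\delta$.

Let $\omega_s(n)$ be the indicator that $P_s$ contains a divisor of $n$. By (1) and inclusion–exclusion, any finitely many of the indicators $\mathbf 1_{p\mid n}$ converge jointly in law under $\nu_N$ to independent Bernoulli variables with means $\rho_p$. The sets $P_1,\dots,P_t$ are disjoint. So we can choose $N_t\ge N_0$ such that, under $\nu_{N_t}$, the law of $(\omega_1(n),\dots,\omega_t(n))$ is within total variation distance $\delta$ of $\bigotimes_{s\le t}\mathrm{Ber}(\theta'_s)$. It is then within $(m+1)\delta$ of $\bigotimes_{s\le t}\mathrm{Ber}(\theta_s)$.

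Lastly, choose an integer $B_t\ge\max P_t$ with $\nu_{N_t}(\{n:n>B_t\})\le\delta$.

Now apply Lemma 4.1 with $B=B_m$. The first conclusion follows from (10), since $(1-\delta)^m\ge1-m\delta$.

For the second, fix $x$ and $t$. For $\omega\in\{0,1\}^t$, let $\psi(\omega)=u_H(\pi(x))$, where $H$ is the sum of the $V_s$ with $\omega_s=1$. Then $0\le\psi\le1$. By (4), the mean of $\psi$ under $\bigotimes_{s\le t}\mathrm{Ber}(\theta_s)$ is $\mu_t(\pi(x))$.

An integer $n\le B_t$ has no divisor in $P_{t+1}\cup\dots\cup P_m$, so for such $n$ we have $u_{V(n)}(\pi(x))=\psi(\omega_1(n),\dots,\omega_t(n))$. By (11),

$$\begin{aligned}A_{N_t}\mathbf 1_E(x)&\ge(1-m\delta)\sum_{n\le B_t}\nu_{N_t}(n)\,\psi(\omega_1(n),\dots,\omega_t(n))\\&\ge\sum_{n\ge1}\nu_{N_t}(n)\,\psi(\omega_1(n),\dots,\omega_t(n))-(m+1)\delta\\&\ge\mu_t(\pi(x))-(2m+2)\delta,\end{aligned}$$

as required. $\square$

### 4.3 The divergent function

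*Proof of Theorem 1.3.* For each $k\ge2$, let $G_k$ be the group from Proposition 1.5. Apply Lemma 4.2 to its schedule, with $N_0=k$ and $\epsilon_k=1/(80|G_k|)$. This gives a map $\pi_k$ and a set $E_k=\pi_k^{-1}(0)$. Summing the lower bound of that lemma over $y\ne0$ shows that

$$\lambda(E_k)\le\frac1{|G_k|}+\epsilon_k\le\frac2{|G_k|}.\tag{12}$$

Let $\Omega_k$ be the set of $x$ for which $\mu^*(\pi_k(x))\ge k/(40|G_k|)$. Then $\lambda(\Omega_k)\ge(1-\epsilon_k)(1-e^{-k/100})$, which tends to $1$. Moreover,

$$\sup_{N\ge k}A_N\big(|G_k|\mathbf 1_{E_k}\big)\ge\frac k{40}-\frac1{80}\ge\frac k{80}\quad\text{on }\Omega_k.\tag{13}$$

By the hypothesis on $\varphi$,

$$\varphi(|G_k|)\le\varphi\big(\exp(k^{4k})\big)=o\Big(\frac{4k\log k}{\log(4k\log k)}\Big)=o(k).$$

Choose $k_1<k_2<\cdots$ with $\varphi(|G_{k_j}|)\le4^{-j}k_j$, and define

$$f_j=\frac{2^j}{k_j}\,|G_{k_j}|\,\mathbf 1_{E_{k_j}},\qquad f=\sup_jf_j.$$

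Since $\varphi\ge1$, we have $k_j\ge4^j$, and hence $f_j\le|G_{k_j}|$. By (12),

$$\int f_j\varphi(f_j)\le2\cdot\frac{2^j}{k_j}\,\varphi(|G_{k_j}|)\le2^{1-j}.$$

Also $\sum_k\lambda(E_k)\le\sum_k2/k^2<\infty$, so at almost every point only finitely many $f_j$ are nonzero. At such a point the supremum defining $f$ is attained. It follows that

$$\int f\varphi(f)\le\sum_j\int f_j\varphi(f_j)\le2.$$

By (13) and positivity, $\sup_{N\ge k_j}A_Nf\ge2^j/80$ on $\Omega_{k_j}$. Since $\lambda(\Omega_{k_j})\to1$, almost every point lies in infinitely many of these sets. Therefore $\limsup_NA_Nf=\infty$ almost everywhere. $\square$

## 5 Proofs of Theorem 1.2 and Corollary 1.7

*Proof of Theorem 1.2.* For the logarithmic weights,

$$\nu_N(d\mathbb N)=\frac{h_{\lfloor N/d\rfloor}}{d\,h_N}\to\frac1d,$$

so (1) holds with $\rho_p=1/p$. Apply Theorem 1.3 with a nondecreasing $\varphi\ge1$ that equals $\log\log u/(\log\log\log u)^2$ for large $u$. For each $\alpha<1$, this function eventually exceeds $(\log\log(16+u))^\alpha$. $\square$

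*Proof of Corollary 1.7.* The operators $R_n$ are commuting projections, and $R_aR_b=R_{ab}$ when $a$ and $b$ are coprime. Hence

$$S_1\cdots S_NS_N\cdots S_1=\prod_{j=1}^NS_j^2=\prod_{j=1}^N\Big(\Big(1-\frac1{p_j}\Big)I+\frac1{p_j}R_{p_j}\Big)=\sum_n\nu_N(n)R_n.$$

Here $\nu_N$ is the law of the random squarefree integer that includes each of $p_1,\dots,p_N$ independently, with $p_j$ included with probability $1/p_j$. This method satisfies (1) with $\rho_p=1/p$, so Theorem 1.3 applies with $\varphi=1$. $\square$

## 6 Open problems

Proposition 1.1 and Theorem 1.2 leave a gap between $L\log L$ and the spaces $L(\log\log L)^\alpha$ with $\alpha<1$. It corresponds to the gap between Remark 1.6 and Proposition 1.5. By Lemma 4.2, a version of Proposition 1.5 with substantially smaller groups would give counterexamples with better integrability.

**Question 6.1.** *Does $\Lambda_Nf$ converge almost everywhere for every $f\in L\log\log L$?*

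The step distribution of our walk changes with time, and the construction depends on this: the copy of the old schedule in $G'_i$ does not start until round $i$. We do not know what happens for identically distributed steps. This is a finite version of the $L^1$ problem for convolution powers studied in [1] and [4].

**Question 6.2.** *Is there a constant $C$ such that, for every symmetric probability measure $\mu$ on a finite abelian group and every $\epsilon>0$,*

$$\#\Big\{y:\sup_{t\ge1}\mu^{*t}(y)\ge\epsilon\Big\}\le\frac C\epsilon\ ?$$

## 7 Background

### 7.1 Proof of Lemma 2.1

*Proof.* Fix a realization of $(H_j)$. The function $f*u_{H_j}$ is the conditional expectation of $f$ given the $\sigma$-field of $H_j$-invariant sets. These $\sigma$-fields decrease in $j$, so the functions form a reverse martingale on $\Gamma$. Let $g=\sup_j|f*u_{H_j}|$. Doob's inequalities [5, Chapter VII, Theorem 3.4], applied to finite segments of the sequence and followed by monotone convergence, give

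$$\|g\|_r\le\frac r{r-1}\|f\|_r\qquad\text{and}\qquad\|g\|_1\le\frac e{e-1}\Big(1+\int|f|\log^+|f|\Big).$$

The group $\Gamma$ has only countably many finite subgroups, so $g$ is jointly measurable in the point and the realization. Since $f^\#=\mathbf Eg$, both claims follow from Minkowski's integral inequality. $\square$

## References

[1] A. Bellow, R. Jones and J. Rosenblatt. Almost everywhere convergence of convolution powers. *Ergodic Theory Dynam. Systems* 14 (1994), 415–432.

[2] J. Bourgain. Problems of almost everywhere convergence related to harmonic analysis and number theory. *Israel J. Math.* 71 (1990), 97–127.

[3] D. L. Burkholder. Successive conditional expectations of an integrable function. *Ann. Math. Statist.* 33 (1962), 887–893.

[4] C. Cuny. On the Ritt property and weak type maximal inequalities for convolution powers on $\ell^1(\mathbb Z)$. arXiv:1601.05618.

[5] J. L. Doob. *Stochastic Processes.* Wiley, 1953.

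[6] L. E. Dubins and J. Pitman. A pointwise ergodic theorem for the group of rational rotations. *Trans. Amer. Math. Soc.* 251 (1979), 299–308.

[7] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963), 13–30.

[8] B. Jessen. On the approximation of Lebesgue integrals by Riemann sums. *Ann. of Math.* 35 (1934), 248–251.

[9] G. A. Karagulyan. On Riemann sums and maximal functions in $\mathbb R^n$. arXiv:0803.4392.

[10] J. Marcinkiewicz and R. Salem. Sur les sommes riemanniennes. *Compositio Math.* 7 (1940), 376–389.

[11] J. Marcinkiewicz and A. Zygmund. Mean values of trigonometrical polynomials. *Fund. Math.* 28 (1937), 131–166.

[12] J. Norris, Y. Peres and A. Zhai. Surprise probabilities in Markov chains. arXiv preprint, August 2014.

[13] D. Ornstein. On the pointwise behavior of iterates of a self-adjoint operator. *J. Math. Mech.* 18 (1968), 473–477.

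[14] G.-C. Rota. An "Alternierende Verfahren" for general positive operators. *Bull. Amer. Math. Soc.* 68 (1962), 95–102.

[15] J.-J. Ruch and M. Weber. On Riemann sums. *Note Mat.* 26 (2006).

[16] W. Rudin. An arithmetic property of Riemann sums. *Proc. Amer. Math. Soc.* 15 (1964), 321–324.

[17] N. Starr. Operator limit theorems. *Trans. Amer. Math. Soc.* 121 (1966), 90–115.

[18] T. Tao. Failure of the $L^1$ pointwise and maximal ergodic theorems for the free group. arXiv:1505.04725.

[19] H. D. Ursell. On the behaviour of a certain sequence of functions derived from a given one. *J. London Math. Soc.* 12 (1937), 229–232.
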